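\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\ov}{\overline}
\newcommand{\tw}{\tau_\omega}
\DeclareMathOperator*{\proj}{proj}
\DeclareMathOperator*{\ind}{ind}

\begin{document}

\title[The Nachbin topology on arbitrary open sets]
{The Nachbin topology on arbitrary open subsets of spaces with the
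approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $U$ be any open subset of a complex locally convex space with the
approximation property. We prove that $H(U)$, with Nachbin's ported topology,
is the projective limit of the spaces of holomorphic germs on the compact
subsets of $U$, and that this topology is local. For such spaces this settles a
problem dating from around 1970. It follows that the ported and the
compact-open topology coincide on $H(U)$ for every open subset $U$ of every
nuclear Fr\'echet space. We also determine when $H(U)$ has the approximation
property, for an arbitrary open subset $U$ of an arbitrary Banach space.
\end{abstract}

\maketitle

\section{Introduction and Notation.}

Let $H(U)$ be the space of holomorphic functions on an open subset $U$ of a
complex locally convex space $E$. A seminorm $p$ on $H(U)$ is \textit{ported}
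by a compact set $K\su U$ if, for each open set $V$ with $K\su V\su U$, there
is $c_V>0$ such that
\begin{equation}\label{ported}
 p(f)\le c_V\sup_{x\in V}|f(x)|,\qquad f\in H(U).
\end{equation}
These seminorms generate the \textit{Nachbin topology} $\tw$, \cite{N}. Two
weaker topologies accompany it. One is the compact-open topology $\tau_0$. The
other, denoted by $\tau_\pi$, arises from the algebraic identity
$H(U)=\proj_{K\su U}H(K)$, where $H(K)$ is the space of holomorphic germs on
the compact set $K$ with its inductive limit topology. Always
$\tau_0\le\tau_\pi\le\tw$.

Condition \eqref{ported} refers only to functions defined on all of $U$, and so
it gives no direct access to local information. This is the source of the
following classical questions.
\begin{enumerate}
\item[(Q1)] Is $\tw=\tau_\pi$? That is, does $(H(U),\tw)=\proj_K H(K)$ hold
topologically?
\item[(Q2)] Is $\tw$ \textit{local}? That is, is it determined by the
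restrictions to the members of an arbitrary open cover of $U$?
\item[(Q3)] Is $\tw=\tau_0$ on $H(U)$ whenever $E$ is a nuclear Fr\'echet
space?
\end{enumerate}
The first two go back to the work of Nachbin and his school, \cite{N},
\cite{Ch}, \cite{A}. For the background of all three see \cite{BM}, \cite{D},
\cite{M79}.

Chae \cite{Ch}, for Banach spaces, and Mujica \cite{M75}, \cite{M79}, for
metrizable spaces, answered (Q1) when $U$ has the \textit{Runge property}. This
is a density condition on $H(U)$ in $H(K)$, for a cofinal family of compact
sets $K$, which holds for balanced open sets. For balanced $U$, the identity
$\tw=\tau_0$ was proved for Fr\'echet--Schwartz spaces in \cite{M84} and was
characterized among Fr\'echet--Montel spaces in \cite{AP}; in the latter class
it can fail, \cite{AT}. Beyond balanced sets there are results on domains in
$\C^\N$, \cite{Sch}, on polynomially convex sets, \cite{Me}, \cite{M86}, and on
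pseudoconvex domains over Fr\'echet spaces with a basis, \cite{M85}. To our
knowledge, the earlier general results either restrict the shape of $U$ or work
in a setting where the Levi problem is solved, such as separable Fr\'echet
spaces with the \textit{bounded} approximation property. However, a nuclear
Fr\'echet space need not have that property, \cite{Du}, and the Levi problem
has a negative answer already in $c_0(\Gamma)$ with $\Gamma$ uncountable,
\cite{J}.

Our purpose is to answer (Q1) and (Q2) affirmatively for \textit{every} open
subset of \textit{every} locally convex space with the approximation property,
and to settle (Q3) in full. Neither metrizability, separability nor
completeness is assumed, and the approximating operators need not be
equicontinuous. We do not decide (Q1) and (Q2) for spaces without the
approximation property.

Some notation is needed before the results can be stated precisely.

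Throughout, $E\neq\{0\}$ is a complex locally convex Hausdorff space (briefly,
lcHs), $\cW$ is the family of its open, absolutely convex $0$-neighbourhoods,
$U\su E$ is open and non-empty, and $F$ is a complex Banach space. An lcHs has
the \textit{approximation property} if its identity operator $I$ can be
approximated, uniformly on each compact set, by continuous linear operators of
finite rank. All nuclear spaces have this property, as do all Hilbert spaces
and all spaces $L^p(\mu)$, $C(K)$ and $c_0(\Gamma)$.

By $H(U;F)$ we denote the space of continuous, G\^ateaux holomorphic maps
$f\colon U\to F$. Each such map is bounded on some neighbourhood of any given
compact subset of $U$. The bounded ones form the Banach space $H^\infty(U;F)$.
Put $\|f\|_A:=\sup_{x\in A}\|f(x)\|$. The $k$-th Taylor coefficient of $f$ at
$x$ is the continuous $k$-homogeneous polynomial
\begin{equation}\label{cauchy}
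 P^kf(x)(v)=\frac1{2\pi i}\int_{|\lambda|=\rho}
 \frac{f(x+\lambda v)}{\lambda^{k+1}}\,d\lambda,\qquad v\in E,
\end{equation}
where $\rho>0$ is any number such that $x+\lambda v\in U$ for
$|\lambda|\le\rho$. We write $f_\zeta(v):=f(\zeta+v)$, and $\cP(^kE)$ for the
space of scalar, continuous, $k$-homogeneous polynomials on $E$.

For $K\su E$ compact, $H(K;F):=\ind_{V\supseteq K}H^\infty(V;F)$, where $V$
runs through the open neighbourhoods of $K$. Thus, a seminorm $q$ on the space
of germs is continuous precisely when each $V$ admits a constant $c$ with
$q(g)\le c\|g\|_V$ for $g\in H^\infty(V;F)$. A map and its germ are denoted by
the same letter. Ported seminorms and the topologies $\tau_0,\tau_\pi,\tw$ are
defined on $H(U;F)$ as in the scalar case. We omit $F$ when $F=\C$.

Section 2 contains the main result, Proposition \ref{P.main}: if $E$ has the
approximation property, then $\tw=\tau_\pi$ on $H(U;F)$ and this topology is
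local. Both facts follow from one estimate, Proposition \ref{P.est}. It states
that every ported seminorm $p$ satisfies
\[
 p(f)\le\sup_{\zeta\in Z}q(f_\zeta),\qquad f\in H(U;F),
\]
where $Z$ is a finite dimensional compact set and $q$ is a continuous seminorm
on the germs around an arbitrarily small \textit{balanced} compact set.

As in the infinite dimensional Oka--Weil theorems (see \cite{D}, \cite{M85}),
we use a finite rank operator $T$ close to $I$ on $K$ and expand in the
direction $x-Tx$. For $h\in H(U)$ the function $h\circ T$ is then a uniform
limit of members of $H(U)$ on a neighbourhood of $K$, which at first sight
depends on $h$. The decisive point is that one neighbourhood serves for all
$h$. A nuclear expansion in a Bergman space on the range of $T$ then takes the
place of the Runge property.

Section 3 treats (Q3). We obtain $\tw=\tau_0$ on all open subsets of each
Fr\'echet--Schwartz space with the approximation property and hence, of each
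nuclear Fr\'echet space (Corollary \ref{C.nuclear}). More generally, in a
Fr\'echet space with the approximation property the validity of $\tw=\tau_0$
does not depend on $U$ (Proposition \ref{P.frechet}).

Section 4 is devoted to normed spaces. Proposition \ref{P.taylor} shows that
the explicit seminorms built from Taylor coefficients, familiar from balanced
sets, \cite{N}, \cite{A}, generate $\tw$ on every open set. Proposition
\ref{P.ap} characterizes the approximation property of $(H(U),\tw)$ and of
$(H(U),\tau_0)$, with no hypothesis on the Banach space $E$ or on $U$. This
removes the restrictions on $U$ from theorems of Aron and Schottenloher
\cite{AS}; see also Dineen and Mujica \cite{DM1}, \cite{DM2}.

A finite generation result for algebras of holomorphic functions in $\C^n$, on
which Section 2 depends, is proved in the Appendix (Section 5).

\section{The Nachbin topology and spaces of germs}

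Let $E$ have the approximation property. Fix a non-empty compact set $K\su U$
and any $W\in\cW$ with $K+3W\su U$. Select a continuous linear operator
$T\colon E\to E$ of finite rank such that $S:=I-T$ satisfies $2S(K)\su W$. Then
\[
 N:=\{\lambda Sx: x\in K,\ |\lambda|\le2\}
\]
is a balanced, compact subset of $W$. Let $M\ne\{0\}$ be a finite dimensional
subspace of $E$ containing $T(E)$. Since $T(K)\su M\cap(K+W)$, there are open
subsets $\Omega_0,\Omega$ of $M$, not necessarily connected, with
\[
 T(K)\su\Omega_0\Subset\Omega\Subset M\cap(K+W).
\]
Put $Z:=\ov\Omega$. Then $K\su Z+N$ and $Z+2W\su U$.

For an open set $V$ with $K\su V\su U$, define
\[
 X(V;F):=\text{the closure in } H^\infty(V;F)\text{ of }
 \{f|_V: f\in H(U;F),\ \|f\|_V<\infty\}.
\]
Observe that $X(V)$ is a Banach algebra containing the constants and that
$X(V;F)$ is a module over it. Moreover, restriction maps $X(V;F)$ into
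$X(V';F)$ whenever $K\su V'\su V$.

\begin{lemma}\label{L.uniform}
There is an open set $V_0$, with $K\su V_0\su U$ and $T(V_0)\su\Omega_0$, such
that $h\circ T\in X(V_0)$ for every $h\in H(U)$.
\end{lemma}

\begin{proof}
The algebra $\{h|_{U\cap M}:h\in H(U)\}$ is stable under partial derivatives.
By the Hahn--Banach theorem it contains the polynomials on $M$. So, Proposition
\ref{P.fg} in the Appendix provides $h_1,\ldots,h_m\in H(U)$ such that every
$h\in H(U)$ is a uniform limit on $\ov{\Omega_0}$ of polynomials in
$h_1,\ldots,h_m$.

These finitely many functions are bounded on some open set $O$ with
$K+N\su O\su U$. Define
\[
 V_0:=\{x\in E: Tx\in\Omega_0\ \text{ and }\ x+\lambda Sx\in O
 \text{ for all }|\lambda|\le2\}.
\]
This set is open, because the disc $\{|\lambda|\le 2\}$ is compact, and
$K\su V_0\su O$. For $1\le j\le m$ and $k\ge0$ put
$h_{jk}(x):=P^kh_j(x)(Sx)$, for $x\in U$. Near any given point of $U$, this
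function is represented by \eqref{cauchy} with $v=Sx$ and a fixed small $\rho$.
Hence, $h_{jk}\in H(U)$. For $x\in V_0$ one may take $\rho=2$, which gives
$\|h_{jk}\|_{V_0}\le2^{-k}\|h_j\|_O$. Therefore
\[
 h_j(Tx)=h_j(x-Sx)=\sum_{k=0}^\infty(-1)^kh_{jk}(x),\qquad x\in V_0,
\]
with uniform convergence, and so $h_j\circ T\in X(V_0)$.

Now let $h\in H(U)$ be arbitrary. Since $T(V_0)\su\Omega_0$, the function
$h\circ T$ is a uniform limit on $V_0$ of polynomials in
$h_1\circ T,\ldots,h_m\circ T$. Thus it belongs to the Banach algebra $X(V_0)$.
\end{proof}

Let $\mu$ be Lebesgue measure on $M$, normalized by $\mu(\Omega)=1$, and let
$A^2(\Omega)$ be the corresponding Bergman space. Denote by $\cH$ the closure
in $A^2(\Omega)$ of $\{h|_\Omega:h\in H(U)\}$. In general $\cH$ is a proper
subspace of $A^2(\Omega)$.

\begin{lemma}\label{L.bergman}
The following assertions hold.
\begin{enumerate}
\item[\rm(i)] $e\circ T\in X(V_0)$ for every $e\in\cH$.
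\item[\rm(ii)] $\cH$ has an orthonormal basis $(e_i)_{i\in\N}$ with
$\gamma:=\sum_i\|e_i\|_{\Omega_0}<\infty$.
\item[\rm(iii)] For $f\in H(U;F)$ put
$(G_if)(v):=\int_\Omega f(\zeta+v)\ov{e_i(\zeta)}\,d\mu(\zeta)$, for $v\in W$.
Then
\begin{equation}\label{expansion}
 f(z+v)=\sum_{i=1}^\infty e_i(z)\,(G_if)(v),\qquad z\in\Omega_0,\ v\in W.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Convergence in $A^2(\Omega)$ implies uniform convergence on $\Omega_0$.
Now apply Lemma \ref{L.uniform}.

(ii) Choose open sets with
$\Omega_0\Subset\Omega_1\Subset\Omega_2\Subset\Omega$. The restriction maps
$\cH\to A^2(\Omega_2)$ and $A^2(\Omega_2)\to A^2(\Omega_1)$ are
Hilbert--Schmidt, since Bergman kernels are locally bounded on the diagonal.
So, their product $J\colon\cH\to A^2(\Omega_1)$ is nuclear. For an orthonormal
basis $(e_i)$ of $\cH$ consisting of eigenvectors of $J^*J$, we have
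$\sum_i\|Je_i\|<\infty$. Finally, $\|e\|_{\Omega_0}\le c\|Je\|$ for some $c>0$
and all $e\in\cH$.

(iii) Fix $v\in W$. As $\int_\Omega|e_i|\,d\mu\le1$, we have
$\|(G_if)(v)\|\le\|f\|_{Z+v}$. By (ii), the series in \eqref{expansion}
converges absolutely. After composing with elements of $F'$, we may therefore
assume that $F=\C$. The compact set
$\{\zeta+\lambda v:\zeta\in Z,\ |\lambda|\le2\}$ lies in $U$. Hence,
\[
 f(\zeta+v)=\sum_{k=0}^\infty P^kf(\zeta)(v),\qquad
 \text{uniformly for }\zeta\in Z.
\]
Each function $x\mapsto P^kf(x)(v)$ belongs to $H(U)$, and so
$f(\cdot+v)|_\Omega\in\cH$. Formula \eqref{expansion} is the expansion of this
element in the basis $(e_i)$, evaluated at $z$.
\end{proof}

Let $\cD$ be the family of all sets $D=N+W'$ with $W'\in\cW$ and $D\su W$. Its
members are open and balanced, and they form a basis of neighbourhoods of $N$.
For $D\in\cD$, the set
\[
 V_D:=\{x\in V_0: 2Sx\in D\}
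\]
is an open neighbourhood of $K$. If $G\in H^\infty(D;F)$, then \eqref{cauchy}
yields
\begin{equation}\label{GS}
 G(Sx)=\sum_{k=0}^\infty P^kG(0)(Sx),\qquad
 \|P^kG(0)(Sx)\|\le2^{-k}\|G\|_D,\qquad x\in V_D.
\end{equation}
The terms are continuous polynomials on $E$, and so $G\circ S\in X(V_D;F)$.
Together with Lemma \ref{L.bergman}(i) this shows that
\begin{equation}\label{product}
 (e\circ T)(G\circ S)\in X(V_D;F),\qquad e\in\cH,\ G\in H^\infty(D;F).
\end{equation}

We can now prove the basic estimate. Note that the sets $Z\su K+W$ and
$N\su W$ depend neither on $F$ nor on the seminorm.

\begin{prop}\label{P.est}
Let $p$ be a seminorm on $H(U;F)$ which is ported by $K$. Then there is a
continuous seminorm $q$ on $H(N;F)$ such that
\begin{equation}\label{estimate}
 p(f)\le\sup_{\zeta\in Z}q(f_\zeta),\qquad f\in H(U;F).
\end{equation}
\end{prop}

\begin{proof}
Let $V$ be open with $K\su V\su U$. By \eqref{ported} there is a unique
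continuous seminorm $p_V$ on $X(V;F)$ such that $p_V(f|_V)=p(f)$ for all
$f\in H(U;F)$ which are bounded on $V$. It satisfies $p_V\le c_V\|\cdot\|_V$.
By density, $p_{V'}(g|_{V'})=p_V(g)$ if $K\su V'\su V$. Consequently, $p_V(g)$
depends only on the germ of $g$ on $K$; denote it by $\ov p(g)$.

In view of \eqref{product} we may define
\[
 q_0(G):=\sup\big\{\ov p\big((e\circ T)(G\circ S)\big):
 e\in\cH,\ \|e\|_{\Omega_0}\le1\big\},\qquad G\in H(N;F).
\]
This does not depend on the representative of $G$, because $S(K)\su N$. For
$D\in\cD$ and $G\in H^\infty(D;F)$ we have $q_0(G)\le c_{V_D}\|G\|_D$. So,
$q_0$ is a continuous seminorm on $H(N;F)$.

Fix $f\in H(U;F)$. Choose $W'\in\cW$ so small that $D:=N+W'\su W$ and
$b:=\|f\|_{Z+D+W'}<\infty$. If $\zeta,\zeta'\in Z$ satisfy
$\zeta'-\zeta\in tW'$ with $0<t<1$, then $\|f_{\zeta'}-f_\zeta\|_D\le2bt$ by
the Schwarz lemma. Thus $\zeta\mapsto f_\zeta$ is continuous from $Z$ into
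$H^\infty(D;F)$, and
\[
 G_if=\int_\Omega\ov{e_i(\zeta)}\,f_\zeta\,d\mu(\zeta)
\]
is a Bochner integral in that Banach space. It follows that
\begin{equation}\label{Gi}
 \|G_if\|_D\le b,\qquad q_0(G_if)\le\sup_{\zeta\in Z}q_0(f_\zeta),
 \qquad i\in\N.
\end{equation}
For $x\in V_D$ apply \eqref{expansion} with $z=Tx$ and $v=Sx$. This gives
\begin{equation}\label{series}
 f|_{V_D}=\sum_{i=1}^\infty(e_i\circ T)\,\big((G_if)\circ S\big).
\end{equation}
By \eqref{product}, \eqref{Gi} and Lemma \ref{L.bergman}(ii), the series
converges absolutely in $X(V_D;F)$. Hence,
\[
 p(f)=\ov p(f|_{V_D})\le\sum_{i=1}^\infty\|e_i\|_{\Omega_0}\,q_0(G_if)
 \le\gamma\sup_{\zeta\in Z}q_0(f_\zeta).
\]
So, $q:=\gamma q_0$ satisfies \eqref{estimate}.
\end{proof}

The answers to (Q1) and (Q2) are now at hand.

\begin{prop}\label{P.main}
Let $E$ be an lcHs with the approximation property, $U\su E$ be any open set
and $F$ be a Banach space.
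\begin{enumerate}
\item[\rm(i)] $\tw=\tau_\pi$ on $H(U;F)$. That is,
\[
 (H(U;F),\tw)=\proj_{K\su U}H(K;F)
\]
as locally convex spaces.
\item[\rm(ii)] For every cover $(U_a)_{a\in A}$ of $U$ by open subsets, $\tw$
is the weakest topology on $H(U;F)$ for which all of the restriction maps into
$(H(U_a;F),\tw)$, for $a\in A$, are continuous.
\end{enumerate}
\end{prop}

\begin{proof}
Let an open cover $(U_a)$ be given and let $p$ be ported by $K$. By compactness
there is $W\in\cW$ such that each set $x+3W$, for $x\in K$, lies in some $U_a$.
In particular, $K+3W\su U$. Take $Z,N$ and $q$ as in Proposition \ref{P.est}.
Since $Z\su K+W$ is compact, we can write $Z=Z_1\cup\ldots\cup Z_s$, where each
$Z_j$ is compact and $Z_j\su x_j+W$ for some $x_j\in K$. The compact set
$L_j:=Z_j+N$ is contained in $x_j+2W$ and hence, in some $U_{a(j)}$. Define
\[
 r_j(g):=\sup_{\zeta\in Z_j}q(g_\zeta),\qquad g\in H(L_j;F).
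\]
Every open neighbourhood $O$ of $L_j$ contains $Z_j+D$ for some $D\in\cD$. If
$q\le c\|\cdot\|_D$ on $H^\infty(D;F)$, then $r_j\le c\|\cdot\|_O$ on
$H^\infty(O;F)$. So, $r_j$ is a continuous seminorm on $H(L_j;F)$, and
\eqref{estimate} reads
\begin{equation}\label{local}
 p(f)\le\max_{1\le j\le s}r_j(f),\qquad f\in H(U;F).
\end{equation}
Thus $p$ is $\tau_\pi$-continuous. As $\tau_\pi\le\tw$, this proves (i).

Each $r_j$ also defines a seminorm on $H(U_{a(j)};F)$ which is ported by $L_j$.
By \eqref{local}, the topology described in (ii) is therefore finer than $\tw$.
It is also coarser, because a ported seminorm on $H(U_a;F)$, composed with the
restriction map, is a ported seminorm on $H(U;F)$.
\end{proof}

The dual form of this result is a decomposition of analytic functionals.

\begin{corollary}\label{C.functionals}
Let $E$ have the approximation property, $(U_a)_{a\in A}$ be a cover of $U$ by
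open subsets and $u\in(H(U),\tw)'$. Then there are compact sets
$L_1,\ldots,L_s$, each contained in a member of the cover, and functionals
$u_j\in H(L_j)'$ such that $u(f)=\sum_{j=1}^su_j(f)$ for all $f\in H(U)$.
\end{corollary}

\begin{proof}
The seminorm $p:=|u|$ is ported by some compact set, and so it satisfies
\eqref{local}. Apply the Hahn--Banach theorem to the image of $H(U)$ in
$\prod_{j=1}^sH(L_j)$.
\end{proof}

\begin{remark}
The approximation property entered only through the choice of $T$. So, in an
arbitrary lcHs, \eqref{estimate} and \eqref{local} remain valid for the
seminorms ported by any compact set on which $I$ is a uniform limit of finite
rank operators. This includes all finite dimensional compact sets.
\end{remark}

\section{The Nachbin topology in the nuclear case}

Since $N$ is balanced, Proposition \ref{P.est} reduces the comparison of $\tw$
with $\tau_0$ to the case of absolutely convex sets.

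\begin{prop}\label{P.transfer}
For an lcHs $E$ with the approximation property the following assertions are
equivalent.
\begin{enumerate}
\item[\rm(i)] $\tw=\tau_0$ on $H(W)$ for every $W\in\cW$.
\item[\rm(ii)] $\tw=\tau_0$ on $H(U)$ for every open set $U\su E$.
\end{enumerate}
\end{prop}

\begin{proof}
Only (i)$\Rightarrow$(ii) needs an argument. Let $p$ be ported by $K\su U$ and
take $W,Z,N,q$ as in Proposition \ref{P.est}. The seminorm which $q$ induces on
$H(W)$ is ported by $N$. By (i) there are $c>0$ and a compact set $N'\su W$
with $q(G)\le c\|G\|_{N'}$ for $G\in H(W)$. Then \eqref{estimate} gives
$p(f)\le c\|f\|_{Z+N'}$ for $f\in H(U)$, and $Z+N'$ is a compact subset of $U$.
\end{proof}

We use two known theorems. In both, $W$ is a balanced open subset of a
Fr\'echet space $E$, and the topologies on $\cP(^kE)$ are those induced by
$H(E)$.
\begin{enumerate}
\item[(A)] (Mujica, \cite{M84}.) If $E$ is a Schwartz space, then $\tw=\tau_0$
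on $H(W)$.
\item[(B)] (Ansemil and Ponte, \cite{AP}.) If $E$ is a Montel space and
$\tw=\tau_0$ on $\cP(^kE)$ for all $k\in\N$, then $\tw=\tau_0$ on $H(W)$.
\end{enumerate}
Nuclear spaces are Schwartz spaces with the approximation property. So, (A) and
Proposition \ref{P.transfer} settle (Q3).

\begin{corollary}\label{C.nuclear}
Let $E$ be a nuclear Fr\'echet space or, more generally, a Fr\'echet--Schwartz
space with the approximation property. Then $\tau_0=\tau_\pi=\tw$ on $H(U)$ for
every open set $U\su E$.
\end{corollary}

For the next result, recall that if $0\in U$, then $H(U)$ and $H(E)$ induce the
same topologies $\tau_0$ and $\tw$ on $\cP(^kE)$. For $\tau_0$ this follows
from homogeneity. For $\tw$, the continuous seminorms are in both cases those
$p$ for which every $W\in\cW$ admits a constant $c$ with
$p\le c\|\cdot\|_W$. Indeed, $K+W$ is absorbed by $W$ when $K$ is compact, and
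conversely, for such a $p$ the seminorm $f\mapsto p(P^kf(0))$ is ported by
$\{0\}$.

\begin{prop}\label{P.frechet}
For a Fr\'echet space $E$ with the approximation property the following
assertions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\tw=\tau_0$ on $H(U)$ for every open set $U\su E$.
\item[\rm(ii)] $\tw=\tau_0$ on $H(U)$ for some non-empty open set $U\su E$.
\item[\rm(iii)] $\tw=\tau_0$ on $\cP(^kE)$ for every $k\in\N$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Translate $U$ so that $0\in U$ and use the preceding
paragraph.

(iii)$\Rightarrow$(i). Let $B\su E$ be bounded. The seminorm $\|\cdot\|_B$ on
$E'=\cP(^1E)$ is $\tw$-continuous. By (iii) it is dominated by $\|\cdot\|_Q$
for some compact set $Q\su E$. The bipolar theorem places $B$ in the closed,
absolutely convex hull of $Q$, which is compact. So, $E$ is a Montel space. Now
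apply (B) and Proposition \ref{P.transfer}.
\end{proof}

\section{The Nachbin topology in the normed case}

In this section $E$ is a normed space with open unit ball $B_E$, and
$\|P\|:=\|P\|_{B_E}$ for a homogeneous polynomial $P$. Given a compact set
$L\su U$ and a null sequence $\ve=(\ve_m)_{m\ge0}$ of positive numbers, put
\[
 p_{L,\ve}(f):=\sum_{m=0}^\infty\ve_m^m\sup_{x\in L}\|P^mf(x)\|,
 \qquad f\in H(U;F).
\]
If $L+\rho B_E\su U$, then
$\sup_{x\in L}\|P^mf(x)\|\le\rho^{-m}\|f\|_{L+\rho B_E}$. Hence, $p_{L,\ve}$ is
finite and is ported by $L$.

\begin{prop}\label{P.taylor}
Let $E$ be a normed space with the approximation property and $U\su E$ be any
open set. Then the seminorms $p_{L,\ve}$ generate the topology $\tw$ of
$H(U;F)$.
\end{prop}

\begin{proof}
Let $p$ be ported by $K$. Take $W,Z,N,q$ as in Proposition \ref{P.est} and set
$L:=Z+2N\su U$. For each $\eta>0$ there is $c(\eta)>0$ with
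$q\le c(\eta)\|\cdot\|_{N+\eta B_E}$. Choose a non-increasing null sequence
$(\eta_k)_{k\ge0}$ of positive numbers which decays so slowly that
$c(\eta_k)\le c_0(3/2)^k$ for some $c_0>0$ and all $k\ge0$.

Fix $f\in H(U;F)$ and $\zeta\in Z$, and put
$\beta_m:=\sup_{x\in L}\|P^mf(x)\|$. For $v\in N$ and $y\in E$, write
\[
 f(\zeta+sv+ty)=\sum_{l,m\ge0}a_{lm}s^lt^m
\]
for $(s,t)$ near $(0,0)$. Then $P^kf(\zeta)(v+y)=\sum_{m=0}^ka_{k-m,m}$.
Moreover, $a_{lm}$ is the coefficient of $s^l$ in the function
$s\mapsto P^mf(\zeta+sv)(y)$. This function is holomorphic near the disc
$\{|s|\le2\}$ and is bounded on that disc by $\beta_m\|y\|^m$. So,
$\|a_{lm}\|\le2^{-l}\beta_m\|y\|^m$, which implies that
\[
 q\big(P^kf(\zeta)\big)\le c(\eta_k)\sum_{m=0}^k2^{m-k}\eta_k^m\beta_m
 \le c_0\Big(\frac34\Big)^k\sum_{m=0}^k(2\eta_m)^m\beta_m .
\]
Since $f_\zeta$ is bounded on a balanced neighbourhood of $2N$, its Taylor
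series at $0$ converges uniformly on a neighbourhood of $N$. Summing over $k$
yields $q(f_\zeta)\le4c_0\,p_{L,\ve}(f)$, with $\ve_m:=2\eta_m$. By
\eqref{estimate} we conclude that $p\le4c_0\,p_{L,\ve}$.
\end{proof}

The expansion \eqref{series} also produces finite rank operators on $H(U)$. In
the following result nothing is assumed about the Banach space.

\begin{prop}\label{P.ap}
Let $U$ be any non-empty open subset of a Banach space $E$.
\begin{enumerate}
\item[\rm(i)] $(H(U),\tw)$ has the approximation property if and only if the
Banach space $\cP(^kE)$ has it for every $k\in\N$.
\item[\rm(ii)] $(H(U),\tau_0)$ has the approximation property if and only if
$E$ has it.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $0\in U$. For both topologies, $f\mapsto P^kf(0)$ is a
continuous projection of $H(U)$ onto $\cP(^kE)$, and $\tw$ induces the norm
topology on $\cP(^kE)$. The approximation property passes to complemented
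subspaces. This gives the necessity in (i). It also gives the necessity in
(ii), because the closed unit ball of $E'$ is $\tau_0$-compact and the
continuous finite rank operators on $(E',\tau_0)$ are the adjoints of those on
$E$.

For the converse statements, note that $E$ has the approximation property in
both cases, since a Banach space inherits it from its dual. Let $\cB\su H(U)$
be compact for the topology in question. Then $\cB$ is uniformly bounded on the
compact subsets of $U$. As $E$ is metrizable, $\cB$ is even uniformly bounded
on some neighbourhood of each of them. Fix a compact set $K\su U$ and
$\delta>0$. We use the notation of Section 2, with $W$ a ball.

(i) Choose $D=N+W'\in\cD$ and $b>0$ such that $\|f\|_{Z+D+W'}\le b$ for all
$f\in\cB$. Define
\[
 G_{ik}f:=P^k(G_if)(0)=\int_\Omega\ov{e_i(\zeta)}\,P^kf(\zeta)\,d\mu(\zeta),
 \qquad f\in H(U).
\]
Since $\|G_{ik}f\|\le\sup_{\zeta\in Z}\|P^kf(\zeta)\|$, the operator
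$G_{ik}\colon(H(U),\tw)\to\cP(^kE)$ is continuous. By \eqref{GS}, \eqref{Gi}
and \eqref{series} we have
\[
 f|_{V_D}=\sum_{i=1}^\infty\sum_{k=0}^\infty
 (e_i\circ T)\big((G_{ik}f)\circ S\big),\qquad f\in\cB,
\]
where the $(i,k)$-th term is bounded on $V_D$ by $2^{-k}b\|e_i\|_{\Omega_0}$.

We make three modifications. Each can be arranged to change the sum by at most
$\delta$ on $V_D$, uniformly for $f\in\cB$. First, keep only the terms with
$i,k\le n$, for $n$ large. Second, replace each $e_i\circ T\in X(V_0)$ by a
function $u_i\in H(U)$ which is uniformly close to it on $V_0$. Third, replace
$G_{ik}$ by $R_kG_{ik}$, where $R_k$ is a finite rank operator on $\cP(^kE)$
which is close to the identity on the compact set
$\bigcup_{i\le n}G_{ik}(\cB)$; here we use that $S(V_D)\su W$ is bounded. The
result is the continuous finite rank operator
\[
 Rf:=\sum_{i=1}^n\sum_{k=0}^nu_i\,\big((R_kG_{ik}f)\circ S\big)
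\]
on $(H(U),\tw)$, which satisfies $\|f-Rf\|_{V_D}\le3\delta$ for $f\in\cB$. If
$p$ is ported by $K$, then $p(f-Rf)\le3c_{V_D}\delta$ for $f\in\cB$. As $V_D$
does not depend on $\delta$, this proves (i).

(ii) Choose $\rho,b>0$ such that $K+\rho B_E\su U$ and
$\|f\|_{K+\rho B_E}\le b$ for $f\in\cB$. Take $W:=t\rho B_E$, where $0<t<1/3$
and $2bt\le\delta$. By the Schwarz lemma, $\|f-f\circ T\|_K\le\delta$ for
$f\in\cB$. According to \eqref{expansion},
\[
 f(Tx)=\sum_{i=1}^\infty(G_if)(0)\,e_i(Tx),\qquad x\in K.
\]
The functionals $f\mapsto(G_if)(0)$ are $\tau_0$-continuous and are bounded by
$b$ on $\cB$. So, the first two modifications made in (i) yield a
$\tau_0$-continuous finite rank operator $Rf:=\sum_{i=1}^n(G_if)(0)\,u_i$ with
$\|f-Rf\|_K\le3\delta$ for $f\in\cB$.
\end{proof}

\section{Appendix}

It remains to prove the finite dimensional fact which was used in Lemma
\ref{L.uniform}.

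\begin{prop}\label{P.fg}
Let $Y\su\C^n$ be open, not necessarily connected. Let $\cA$ be a subalgebra of
$H(Y)$ which contains the polynomials and is stable under
$\partial/\partial z_1,\ldots,\partial/\partial z_n$. Then, for every compact
set $Q\su Y$, there are $h_1,\ldots,h_m\in\cA$ such that each $f\in\cA$ is a
uniform limit on $Q$ of polynomials in $h_1,\ldots,h_m$.
\end{prop}

This statement belongs to the theory of holomorphic completions of Bishop
\cite{Bi} and Rossi \cite{R}, and we claim no novelty for it. Since $\cA$ is
not assumed to be closed and $Y$ may be disconnected, we give a direct proof.
The translation of characters comes from that theory, the dimension count in
Lemma \ref{L.fibres} is of the kind used by Siegel \cite{Si}, and the last step
is the device of Arens and Calder\'on \cite{AC}.

Let $|\cdot|$ denote the maximum norm. Put $\Delta_s:=\{w\in\C^n:|w|\le s\}$
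and $Q_s:=Q+\Delta_s$. Assume that $Q\ne\emptyset$ and fix $r>0$ with
$Q_{5r}\su Y$. For $0\le s<5r$, let $\Sigma_s$ be the set of all unital
homomorphisms $\chi\colon\cA\to\C$ satisfying $|\chi(f)|\le\|f\|_{Q_s}$ for
$f\in\cA$. It is a compact Hausdorff space for pointwise convergence. Define
$\sigma(\chi):=(\chi(z_1),\ldots,\chi(z_n))\in\C^n$.

Let $\chi\in\Sigma_s$ and $f\in\cA$. The Cauchy inequalities give
\begin{equation}\label{coeff}
 \frac{|\chi(\partial^\alpha f)|}{\alpha!}\le
 t^{-(\alpha_1+\ldots+\alpha_n)}\|f\|_{Q_{s+t}},\qquad 0<t\le5r-s.
\end{equation}
Hence,
\[
 \chi_w(f):=\sum_\alpha\frac{\chi(\partial^\alpha f)}{\alpha!}\,w^\alpha
\]
is a holomorphic function of $w$ for $|w|<5r-s$. It is jointly continuous in
$(\chi,w)\in\Sigma_s\times\Delta_t$ whenever $s+t<5r$. By the Leibniz rule,
$\chi_w$ is a unital homomorphism. For $|w|<t\le5r-s$, we see from
\eqref{coeff} that $|\chi_w(f)|\le(1-|w|/t)^{-n}\|f\|_{Q_{s+t}}$. Applying this
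to the powers of $f$ removes the constant, after which we may let
$t\downarrow|w|$. Also, $\partial_w^\alpha\chi_w(f)=\chi_w(\partial^\alpha f)$.
It follows that
\begin{equation}\label{translate}
 \chi_w\in\Sigma_{s+|w|},\qquad \sigma(\chi_w)=\sigma(\chi)+w,\qquad
 (\chi_w)_{w'}=\chi_{w+w'},
\end{equation}
provided that $s+|w|+|w'|<5r$.

\begin{lemma}\label{L.fibres}
The fibres of the map $\sigma\colon\Sigma_r\to\C^n$ are finite.
\end{lemma}

\begin{proof}
Choose $R\ge r$ with $Q_{5r}\su\Delta_{R/2}$ and $\kappa\in\N$ with
$2^\kappa>(R/r)^n$. Choose also points $y_1,\ldots,y_b\in Q_{3r}$ such that the
polydiscs $y_i+\Delta_r$ cover $Q_{3r}$. Let
$\chi^1,\ldots,\chi^\nu\in\Sigma_r$ be distinct, with $\sigma(\chi^j)=a$ for
all $j$. We show that $\nu\le b\kappa^n$.

A complex vector space is not a finite union of proper subspaces. So, there is
$f\in\cA$ for which the numbers $\chi^j(f)$ are distinct. For $d\in\N$, let
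$\Pi_d$ be the space of all tuples $P=(P_0,\ldots,P_{\nu-1})$ of polynomials on
$\C^n$ of degree less than $d$ in each variable. Its dimension is $\nu d^n$.
Put
\[
 \|P\|:=\max_l\|P_l\|_{\Delta_r},\qquad
 g_P(z):=\sum_{l=0}^{\nu-1}P_l(z-a)f(z)^l .
\]
Then $g_P\in\cA$. The constants $c_1,\ldots,c_4$ below are independent of $d$
and $P$.

Since $|z-a|\le R$ on $Q_{5r}$, Bernstein's growth inequality, applied in each
variable, gives
\begin{equation}\label{upper}
 \|g_P\|_{Q_{5r}}\le c_1(R/r)^{nd}\|P\|.
\end{equation}
To obtain a lower bound, observe from \eqref{translate} that
\[
 \Big|\sum_{l=0}^{\nu-1}P_l(w)\,\chi^j_w(f)^l\Big|=|\chi^j_w(g_P)|
 \le\|g_P\|_{Q_{3r}},\qquad w\in\Delta_{2r},\ 1\le j\le\nu.
\]
The Vandermonde determinant $\delta(w):=\det(\chi^j_w(f)^l)_{j,l}$ is
holomorphic for $|w|<4r$, and $\delta(0)\ne0$. By Cramer's rule,
$\|\delta P_l\|_{\Delta_{2r}}\le c_2\|g_P\|_{Q_{3r}}$ for each $l$.

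Next we divide by $\delta$. Given $w_0\in\Delta_r$, take a complex line through
$w_0$ and $0$. The zeros of $\delta$ on this line are isolated. So, the line
contains a circle with centre $w_0$, lying in the interior of $\Delta_{2r}$, on
which $\delta$ has no zero. Then $|\delta|$ has a positive lower bound on all
sufficiently small translates of this circle. The maximum principle and the
compactness of $\Delta_r$ now show that
$\|\varphi\|_{\Delta_r}\le c_3\|\delta\varphi\|_{\Delta_{2r}}$ for every
polynomial $\varphi$. Therefore
\begin{equation}\label{lower}
 \|P\|\le c_4\|g_P\|_{Q_{3r}}.
\end{equation}

Suppose that $\nu>b\kappa^n$. Requiring $g_P$ to vanish to order $\kappa d$ at
each $y_i$ imposes at most $b(\kappa d)^n<\nu d^n$ linear conditions on $P$.
Hence, some non-zero $P\in\Pi_d$ satisfies them. As
$y_i+\Delta_{2r}\su Q_{5r}$, the Schwarz lemma yields
$\|g_P\|_{Q_{3r}}\le2^{-\kappa d}\|g_P\|_{Q_{5r}}$. Combining this with
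\eqref{upper} and \eqref{lower} we find that
\[
 1\le c_1c_4\big(2^{-\kappa}(R/r)^n\big)^d,\qquad d\in\N,
\]
which is false for large $d$.
\end{proof}

For a tuple $h=(h_1,\ldots,h_l)$ in $\cA$, write
$\chi(h):=(\chi(h_1),\ldots,\chi(h_l))$.

\begin{lemma}\label{L.sheets}
There are $0<\ve<r/2$ and a tuple $h=(h_1,\ldots,h_l)$ in $\cA$, with $l\ge n$
and $h_j=z_j$ for $j\le n$, such that
\[
 \chi,\psi\in\Sigma_0,\quad|\chi(h)-\psi(h)|<2\ve
 \quad\Longrightarrow\quad\psi=\chi_{\sigma(\psi)-\sigma(\chi)}.
\]
\end{lemma}

\begin{proof}
Assume the contrary. For each finite subset of $\cA$ containing the coordinate
functions, and each $\ve\in(0,r/2)$, select a pair which violates the
implication. This gives nets $(\chi^\iota)$ and $(\psi^\iota)$ in $\Sigma_0$
with $\chi^\iota(f)-\psi^\iota(f)\to0$ for every $f\in\cA$. After passing to a
subnet, both converge to the same $\chi\in\Sigma_0$.

The vectors $u_\iota:=\sigma(\chi)-\sigma(\chi^\iota)$ and
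$v_\iota:=\sigma(\chi)-\sigma(\psi^\iota)$ tend to $0$. By \eqref{translate},
the homomorphisms $(\chi^\iota)_{u_\iota}$ and $(\psi^\iota)_{v_\iota}$
eventually lie in the fibre of $\Sigma_r$ over $\sigma(\chi)$. By joint
continuity they converge to $\chi$. That fibre is finite by Lemma
\ref{L.fibres}, and so both are eventually equal to $\chi$. For such $\iota$,
\[
 \psi^\iota=\chi_{-v_\iota}=(\chi^\iota)_{u_\iota-v_\iota},\qquad
 u_\iota-v_\iota=\sigma(\psi^\iota)-\sigma(\chi^\iota),
\]
contrary to the choice of the pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.fg}]
Take $h$ and $\ve$ from Lemma \ref{L.sheets} and define the open set
\[
 O:=\bigcup_{\chi\in\Sigma_0}\{\xi\in\C^l:|\xi-\chi(h)|<\ve\}.
\]
Let $\xi'$ denote the first $n$ coordinates of $\xi\in\C^l$. For $f\in\cA$ and
$\xi\in O$ put
\[
 \Phi_f(\xi):=\chi_{\xi'-\sigma(\chi)}(f),
\]
where $\chi\in\Sigma_0$ satisfies $|\xi-\chi(h)|<\ve$. By Lemma \ref{L.sheets}
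and \eqref{translate}, the value does not depend on the choice of $\chi$. Thus
$\Phi_f$ is holomorphic on $O$. Taking for $\chi$ the evaluation at $z\in Q$
shows that $h(z)\in O$ and $\Phi_f(h(z))=f(z)$.

Let $B\su\C^l$ be a closed polydisc containing $h(Q)$ and let
$\xi\in B\setminus O$. Every character of the closure of $\cA|_Q$ in $C(Q)$
defines an element $\chi$ of $\Sigma_0$, and $\chi(h)\ne\xi$ for all such
$\chi$. So, the functions $h_j-\xi_j$ generate the unit ideal of that Banach
algebra. By density there are $g_1,\ldots,g_l\in\cA$ with
\begin{equation}\label{bezout}
 \Big\|1-\sum_{j=1}^l(h_j-\xi_j)g_j\Big\|_Q<1 .
\end{equation}
The same $g_j$ satisfy \eqref{bezout} for all points near $\xi$. Hence,
finitely many tuples $(g_j)$ serve for the whole compact set $B\setminus O$.
Append all of their entries to $h$, so as to obtain a tuple
$\Theta=(h_1,\ldots,h_m)$ in $\cA$.

Let $\Lambda\su\C^m$ be the polynomially convex hull of $\Theta(Q)$ and let
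$(\xi,\eta)\in\Lambda$, with $\xi\in\C^l$. Certainly $\xi\in B$. If
$\xi\notin O$, then \eqref{bezout} provides a polynomial on $\C^m$ which equals
$1$ at $(\xi,\eta)$ and has maximum modulus less than $1$ on $\Theta(Q)$. This
is impossible, and so $\xi\in O$.

Consequently, for every $f\in\cA$ the function $(\xi,\eta)\mapsto\Phi_f(\xi)$
is holomorphic on a neighbourhood of the compact, polynomially convex set
$\Lambda$. By the Oka--Weil theorem, \cite[Theorem 2.7.7]{H}, it is a uniform
limit of polynomials on $\Lambda$. Composing with $\Theta$ shows that $f$ is a
uniform limit on $Q$ of polynomials in $h_1,\ldots,h_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.\,M. Ansemil, S. Ponte, \textit{The compact open and the Nachbin
ported topologies on spaces of holomorphic functions}, Arch. Math. (Basel)
\textbf{51} (1988), 65--70.

\bibitem{AT} J.\,M. Ansemil, J. Taskinen, \textit{On a problem of topologies in
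infinite dimensional holomorphy}, Arch. Math. (Basel) \textbf{54} (1990),
61--64.

\bibitem{AC} R. Arens, A.\,P. Calder\'on, \textit{Analytic functions of several
Banach algebra elements}, Ann. of Math. (2) \textbf{62} (1955), 204--216.

\bibitem{A} R.\,M. Aron, \textit{Holomorphy types for open subsets of a Banach
space}, Studia Math. \textbf{45} (1973), 273--289.

\bibitem{AS} R.\,M. Aron, M. Schottenloher, \textit{Compact holomorphic
mappings on Banach spaces and the approximation property}, J. Funct. Anal.
\textbf{21} (1976), 7--30.

\bibitem{BM} K.\,D. Bierstedt, R. Meise, \textit{Aspects of inductive limits in
spaces of germs of holomorphic functions on locally convex spaces and
applications to a study of $(H(U),\tau_\omega)$}, in: Advances in Holomorphy,
North-Holland Math. Stud. 34, North-Holland, Amsterdam, 1979, 111--178.

\bibitem{Bi} E. Bishop, \textit{Holomorphic completions, analytic continuation,
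and the interpolation of semi-norms}, Ann. of Math. (2) \textbf{78} (1963),
468--500.

\bibitem{Ch} S.\,B. Chae, \textit{Holomorphic germs on Banach spaces}, Ann.
Inst. Fourier (Grenoble) \textbf{21} (1971), no.~3, 107--141.

\bibitem{D} S. Dineen, \textit{Complex Analysis on Infinite Dimensional
Spaces}, Springer, London, 1999.

\bibitem{DM1} S. Dineen, J. Mujica, \textit{The approximation property for
spaces of holomorphic functions on infinite-dimensional spaces I}, J. Approx.
Theory \textbf{126} (2004), 141--156.

\bibitem{DM2} S. Dineen, J. Mujica, \textit{The approximation property for
spaces of holomorphic functions on infinite dimensional spaces II}, J. Funct.
Anal. \textbf{259} (2010), 545--560.

\bibitem{Du} E. Dubinsky, \textit{Nuclear Fr\'echet spaces without the bounded
approximation property}, Studia Math. \textbf{71} (1981), 85--105.

\bibitem{H} L. H\"ormander, \textit{An Introduction to Complex Analysis in
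Several Variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{J} B. Josefson, \textit{A counterexample in the Levi problem}, in:
Proceedings on Infinite Dimensional Holomorphy, Lecture Notes in Math. 364,
Springer, Berlin, 1974, 168--177.

\bibitem{Me} R. Meise, \textit{A remark on the ported and the compact-open
topology for spaces of holomorphic functions on nuclear Fr\'echet spaces},
Proc. Roy. Irish Acad. Sect. A \textbf{81} (1981), 217--223.

\bibitem{M75} J. Mujica, \textit{On the Nachbin topology in spaces of
holomorphic functions}, Bull. Amer. Math. Soc. \textbf{81} (1975), 904--906.

\bibitem{M79} J. Mujica, \textit{Spaces of germs of holomorphic functions}, in:
Studies in Analysis, Adv. in Math. Suppl. Stud. 4, Academic Press, New York,
1979, 1--41.

\bibitem{M84} J. Mujica, \textit{A Banach--Dieudonn\'e theorem for germs of
holomorphic functions}, J. Funct. Anal. \textbf{57} (1984), 31--48.

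\bibitem{M85} J. Mujica, \textit{Holomorphic approximation in
infinite-dimensional Riemann domains}, Studia Math. \textbf{82} (1985),
107--134.

\bibitem{M86} J. Mujica, \textit{Polynomial approximation in nuclear Fr\'echet
spaces}, in: Aspects of Mathematics and its Applications, North-Holland,
Amsterdam, 1986.

\bibitem{N} L. Nachbin, \textit{Topology on Spaces of Holomorphic Mappings},
Ergeb. Math. Grenzgeb. 47, Springer, New York, 1969.

\bibitem{R} H. Rossi, \textit{On envelopes of holomorphy}, Comm. Pure Appl.
Math. \textbf{16} (1963), 9--17.

\bibitem{Sch} M. Schottenloher, \textit{$\tau_\omega=\tau_0$ for domains in
$\C^\N$}, in: Infinite Dimensional Holomorphy and Applications, North-Holland
Math. Stud. 12, North-Holland, Amsterdam, 1977.

\bibitem{Si} C.\,L. Siegel, \textit{Meromorphe Funktionen auf kompakten
analytischen Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys.
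Kl. IIa (1955), 71--77.

\end{thebibliography}

\end{document}
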